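\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[L-space twisted torus knots]{A short proof of Vafaee's theorem on L-space twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vafaee's classification of the L-space knots among the twisted $(p,kp\pm1)$ torus knots, and we correct its statement in two boundary cases. The L-space surgeries come from the surgery exact triangle and an induction on $p$. Each remaining knot is excluded by one coefficient of its Alexander polynomial divided by $1-t$. No Heegaard diagram or knot Floer complex is computed.
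\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Heegaard Floer group $\HF(Y)$ of a rational homology sphere $Y$ has rank at least $|H_1(Y)|$. When it is free of exactly this rank, as it is for a lens space, $Y$ is an \emph{L-space}. An \emph{L-space knot} is a knot in $S^3$ with a positive integral surgery to an L-space. Positive torus knots are the first examples \cite{Moser}, and one may ask when the property survives the addition of full twists.

Write $\delta_j=\sigma_1\cdots\sigma_{j-1}$, with $\delta_1=1$. The \emph{twisted torus knot} $K(p,q;s,r)$ is the closure of the $p$-braid $\delta_p^{\,q}\delta_s^{\,rs}$, in which $s$ neighboring strands of the torus knot $T(p,q)$ receive $r$ full twists. Vafaee \cite{Vafaee} determined the L-space knots of this form with $q\equiv\pm1\pmod p$. We prove his theorem in the following form.

\begin{mainthm}\label{main}
Let $p\ge2$, $k\ge1$, $r\ge1$ and $0<s<p$. Put $q=kp\pm1$ and $n=\min(p,q)$. Then $K(p,q;s,r)$ is an L-space knot exactly when
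\[
s=1,\qquad\text{or}\qquad s\ge n-1,\qquad\text{or}\qquad r=1\ \text{and}\ s\in\{2,n-2\}.
\]
\end{mainthm}

For $s>1$ and $q\ne p-1$ we have $n=p$, and this is precisely \cite[Theorem 1]{Vafaee}. The statement printed there omits $s=1$ and has $p$ in place of $n$. Both changes are necessary. The knot $K(p,q;1,r)$ is a torus knot. Moreover $K(4,3;2,2)$, which the printed statement excludes, is the same knot as $K(3,4;2,2)$, which it includes (Lemma~\ref{swap}).

The original proof builds a genus one Heegaard diagram for each knot and studies the bigons in its universal cover. Greene, Lewallen and Vafaee \cite{GLV} later characterized the genus one diagrams that represent L-space knots, and deduced that $1$-bridge braids are L-space knots. Their criterion replaces the study of the bigons, but to classify a family with it one must still control the diagrams. We use neither the diagrams nor the criterion.

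To find L-space surgeries, we perform $0$-surgery on the braid axis. In the resulting $S^1\times S^2$, the integer $k$ and the sign $\pm$ no longer matter, and $s$ may be replaced by $p-s$. This leaves a torus knot and the single family $s=2$, $r=1$. The main step is an induction on $p$ for that family, which works by exchanging an unknotted closed braid with its axis. For the converse we expand a Burau determinant to second order.

Several of the tools have appeared before. The relation between twist families and $S^1\times S^2$ (Lemma~\ref{twist}) is due to J.~and S.~Rasmussen \cite[Section 7]{RR}; we include a direct proof. Motegi \cite{Motegi} had used $0$-surgery on a twisting circle for Seifert surgeries. Both \cite{RR} and Gillespie \cite{Gillespie} use Vafaee's theorem to obtain examples in $S^1\times S^2$, and we argue in the opposite direction. Full formulas for the Alexander polynomial were found by Morton \cite{Morton} for $s=2$, and by Adnan and Park \cite{AP} and Bryant \cite{Bryant} in general. Lemma~\ref{alex} is a truncation of these formulas, and the rank one device in its proof also appears in \cite{Bryant}. Krishna and Morton \cite{KM} likewise read low order terms from the Burau matrix of a braid containing a full twist.

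Section~\ref{sec:prelim} collects the symmetries, the surgery lemma and the Burau expansion. Section~\ref{sec:proof} proves Theorem~\ref{main}, and Section~\ref{sec:future} poses a question about other values of $q$.

\section{Background and preliminary lemmas}\label{sec:prelim}

Throughout, $\epsilon=\pm1$, $r\ge1$ and $0<s<p$.

\subsection{Three symmetries}

The first symmetry is well known.

\begin{lemma}\label{swap}
If $p,q$ are coprime and $s<\min(p,q)$, then $K(p,q;s,r)=K(q,p;s,r)$.
\end{lemma}

\begin{proof}
Draw $T(p,q)$ as $\{qx-py\in\mathbb Z\}$ on the Heegaard torus $\mathbb R^2/\mathbb Z^2$. The twists are made along a thin disk that cuts the torus in a meridional segment crossing $s$ strands. Fix a point with $qx-py=\frac12$. For $0\le\theta\le1$, the segment from this point with displacement $(\theta s/q,\,-(1-\theta)s/p)$ is embedded, has its ends off the knot, and crosses the knot transversely $s$ times. These segments carry the disk from a meridional to a longitudinal position. Now apply the rotation of $S^3$ that exchanges the two solid tori.
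\end{proof}

\begin{lemma}\label{exchange}
For $p\ge3$, let $J$ be the closure of $\delta_p^{-1}\delta_2^{\,2}=\sigma_{p-1}^{-1}\cdots\sigma_2^{-1}\sigma_1$, and let $A$ be its axis. An orientation-preserving homeomorphism of $S^3$ exchanges $J$ and $A$.
\end{lemma}

\begin{proof}
Draw the braid on a cylinder around a vertical axis, with its strands at heights $1,\dots,p$. Consecutive heights are joined by exactly one crossing, so $J$ climbs from height $1$ to height $p$ and then descends. After a small isotopy it has a single local maximum. So does $A$, drawn as a vertical segment closed up by a distant arc. Thus $J\cup A$ is a two-bridge link, and such links are classically interchangeable. Indeed, the Klein four-group of half-turns of the bridge sphere extends over both rational tangles and is transitive on their four endpoints.
\end{proof}

Surgery with slope $0$ on the axis of a closed braid caps off each page to a sphere, and turns $S^3$ into $S^1\times S^2$. Let $\overline K(p;s,r)\subset S^1\times S^2$ be the knot obtained in this way from $\delta_p^{\,\epsilon}\delta_s^{\,rs}$. The next lemma justifies omitting $\epsilon$.

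\begin{lemma}\label{sphere}
Up to homeomorphism, the pair $(S^1\times S^2,\overline K(p;s,r))$ is unchanged by $\epsilon\mapsto-\epsilon$ and by $s\mapsto p-s$.
\end{lemma}

\begin{proof}
Mark $p$ equally spaced points on the equator of $S^2$. The pair is the mapping torus of $\rho^\epsilon\tau^r$. Here $\rho$ is rotation by $2\pi/p$ about the poles, and $\tau$ is the positive Dehn twist about a round circle $c$ that encloses $s$ consecutive points and is centered at their midpoint. Seen from its other side, $c$ is such a circle for the other $p-s$ points. This gives the second symmetry. For the first, the half-turn about the diameter through the center of $c$ preserves the marked set, commutes with $\tau$, and conjugates $\rho$ to $\rho^{-1}$.
\end{proof}

\subsection{L-spaces and full twists}

We use the following standard facts.

\begin{itemize}
\item[(F1)] Let $Y_1,Y_2,Y_3$ be fillings of a manifold with torus boundary along slopes at pairwise distance one. If $Y_1$ and $Y_2$ are L-spaces and $|H_1(Y_3)|=|H_1(Y_1)|+|H_1(Y_2)|$, then $Y_3$ is an L-space \cite[Proposition 2.1]{OSlens}.

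\item[(F2)] For a knot on a Heegaard torus, surgery with the surface framing plus one changes the gluing map by a Dehn twist. If the result has finite $H_1$, it is therefore a lens space or $S^3$. By (F1), $S^3_m(T(a,b))$ is then an L-space for coprime $a,b\ge0$ and every integer $m>ab$.

\item[(F3)] Normalize $\Delta_K(t)$ to be a polynomial with positive constant term. If $K\subset S^3$ has a nontrivial L-space surgery, then the nonzero coefficients of $\Delta_K$ are alternately $1$ and $-1$ (\cite[Corollary 1.3]{OSlens}; see \cite{OSrat} for non-integral slopes). Hence every coefficient of the power series $\Delta_K(t)/(1-t)$ is $0$ or $1$.
\end{itemize}

Let the knot $J$ be the closure of a $p$-braid $\beta$ with axis $A$, and let $J_k$ be the closure of $\delta_p^{\,kp}\beta$. Write $M(m,x)$ for surgery on $J\cup A$ with slope $m\in\mathbb Z$ on $J$ and slope $x$ on $A$. The linking matrix and a Rolfsen twist give
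\begin{equation}\label{rolfsen}
|H_1(M(m,0))|=p^2,\qquad M(m,-1/k)=S^3_{m+kp^2}(J_k).
\end{equation}

\begin{lemma}[cf.\ \cite{RR}]\label{twist}
Suppose that $M(m_0,0)$ is an L-space for some integer $m_0$. If $m>0$ and $S^3_m(J)$ is an L-space, then $S^3_{m+kp^2}(J_k)$ is an L-space for all $k\ge0$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, consider the surgery exact triangle \cite[Section 9]{OSprop} over any field:
\[
\cdots\to\HF(M(j+1,0))\xrightarrow{\ g\ }\HF(S^1\times S^2)\xrightarrow{\ f\ }\HF(M(j,0))\to\cdots.
\]
A meridian $\gamma$ of $A$ acts on all three groups through the action of $H_1/\mathrm{Tors}$. The maps $f$ and $g$ are signed sums of cobordism maps, so they commute with $\gamma$ up to sign \cite[Section 3]{OStri}. The action is zero for the two rational homology spheres. On the two-dimensional space $\HF(S^1\times S^2)$, its kernel and image are the same line. In this space we therefore have
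\[
\im\gamma\subset\ker f=\im g\subset\ker\gamma=\im\gamma,
\]
so $f$ and $g$ both have rank one. By exactness, $\dim\HF(M(j,0))$ is independent of $j$. It equals $p^2$ for $j=m_0$, over every field. Hence $M(m,0)$ is an L-space.

Now induct on $k$, starting from $S^3_m(J)$. The slopes $-1/k$, $0$ and $-1/(k+1)$ on $A$ are at pairwise distance one. By \eqref{rolfsen}, the three fillings have first homology of orders $m+kp^2$, $p^2$ and $m+(k+1)p^2$, so (F1) applies.
\end{proof}

Call $(p;s,r)$ \emph{good} if $\overline K(p;s,r)$ has an L-space surgery along an integral slope, that is, a slope at distance one from the meridian. By Lemma~\ref{sphere}, this condition does not depend on $\epsilon$ and is invariant under $s\mapsto p-s$.

\begin{cor}\label{good}
If $(p;s,r)$ is good and $k\ge0$, then every integral surgery on $K(p,kp+\epsilon;s,r)$ of slope greater than $kp^2+s(rs+\epsilon)$ is an L-space.
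\end{cor}

\begin{proof}
Take $\beta=\delta_p^{\,\epsilon}\delta_s^{\,rs}$. Each of $\sigma_{p-1},\dots,\sigma_s$ occurs once in $\beta$, so $\beta$ destabilizes to $\delta_s^{\,rs+\epsilon}$ and $J=T(s,rs+\epsilon)$. Apply (F2) and Lemma~\ref{twist}.
\end{proof}

\subsection{The first terms of the Alexander polynomial}

\begin{lemma}\label{alex}
Let $K=K(p,q;s,r)$, where $q=kp+\epsilon$, $k\ge1$ and $2\le s\le p-2$. Put $u=q$ if $\epsilon=1$, and $u=q+1$ if $\epsilon=-1$. With $R=1+t^s+\dots+t^{(r-1)s}$,
\begin{equation}\label{series}
\frac{\Delta_K(t)}{1-t}\equiv
\frac{1-t^uR\,(1-t^{s-1})-t^{2u+rs}R\,(1-t^{s-2})}{(1-t^p)(1-t^q)}\pmod{t^{3q}}.
\end{equation}
\end{lemma}

\begin{proof}
In the Burau representation on vectors $v=(v_0,\dots,v_{p-1})\in\mathbb Q(t)^p$, the letters of a braid act from left to right, and $\sigma_i$ replaces $(v_{i-1},v_i)$ by $((1-t)v_{i-1}+tv_i,\ v_{i-1})$. This action fixes $\one=(1,\dots,1)$ and preserves $\sum t^iv_i$. If $B$ is the action of our braid modulo $\one$, Burau's formula \cite[Theorem 3.11]{Birman} says that, up to a unit,
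\[
\det(I-B)=\frac{1-t^p}{1-t}\,\Delta_K(t).
\]

The braid $\delta_p$ sends $v$ to $t(v_1,\dots,v_{p-1},v_0)+(1-t)v_0\one$. Modulo $\one$, therefore, $\delta_p^{\,q}$ acts as $t^qS$, where $(Sv)_i=v_{i+\epsilon}$ with indices modulo $p$. The same observation for the first $s$ coordinates shows that $\delta_s^{\,rs}$ acts as
\[
Wv=Dv+\lambda(v)e.
\]
Here $D$ multiplies the first $s$ coordinates by $t^{rs}$ and fixes the others, and $e$ is the indicator vector of $\{0,\dots,s-1\}$. Invariance of $\sum t^iv_i$ forces
\[
\lambda(v)=R\,(1-t)\sum_{i=0}^{s-1}t^iv_i.
\]
The map $t^qWS$ induces $B$ and multiplies $\one$ by $t^q$, so
\begin{equation}\label{burau}
\frac{\Delta_K(t)}{1-t}=\frac{\det(I-t^qWS)}{(1-t^p)(1-t^q)}.
\end{equation}
The entries of $W$ lie in $\mathbb Z[t]$. Thus the right side has constant term $1$, in agreement with our normalization.

The matrix $DS$ is a weighted $p$-cycle, so $\det(I-zDS)=1-t^{rs^2}z^p$, and $p\ge4$. Since $WS$ differs from $DS$ by a map of rank one, the matrix determinant lemma gives
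\begin{align*}
\det(I-zWS)&=\det(I-zDS)\,\bigl(1-z\lambda(S(I-zDS)^{-1}e)\bigr)\\
&\equiv1-z\lambda(Se)-z^2\lambda(SDSe)\pmod{z^3}.
\end{align*}
Suppose $\epsilon=1$. As $s\le p-2$, the first $s$ coordinates of $Se$ and $SDSe$ are $(1,\dots,1,0)$ and $t^{rs}(1,\dots,1,0,0)$. Hence
\[
\lambda(Se)=R\,(1-t^{s-1}),\qquad\lambda(SDSe)=t^{rs}R\,(1-t^{s-2}).
\]
For $\epsilon=-1$ the zeros come first instead, which multiplies these values by $t$ and $t^2$ respectively. Set $z=t^q$ and substitute in \eqref{burau}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We divide the result into three statements and deduce Theorem~\ref{main} from them at the end of the section.

\begin{thm}\label{parts}
Let $K=K(p,q;s,r)$, where $q=kp+\epsilon$, $k,r\ge1$ and $0<s<p$.
\begin{itemize}
\item[(a)] If $s\in\{1,p-1\}$, then $K$ is an L-space knot.
\item[(b)] If $r=1$ and $s\in\{2,p-2\}$, then $K$ is an L-space knot.
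\item[(c)] In all other cases with $q>p$, no nontrivial surgery on $K$ is an L-space.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (a)]
The knot $\overline K(p;1,r)$ lies on the Heegaard torus $S^1\times(\text{equator})$. By (F2) and \eqref{rolfsen}, it has an integral lens space surgery. So $(p;1,r)$ is good, and hence so is $(p;p-1,r)$. Apply Corollary~\ref{good}.
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma~\ref{sphere} and Corollary~\ref{good}, it suffices to show that $(p;2,1)$ is good for all $p\ge3$. For $p=3$ this was shown in the proof of (a).

Suppose that $(p;2,1)$ is good. Since $(p+1)^2>p^2+6$, Corollary~\ref{good} shows that $(p+1)^2$-surgery on $K(p,p+1;2,1)$ is an L-space. By Lemma~\ref{swap}, this knot is $K(p+1,p;2,1)$. In other words it is $J_1$, where $J$ is the closure of the $(p+1)$-braid $\delta_{p+1}^{-1}\delta_2^{\,2}$. For this $J$ and its axis, \eqref{rolfsen} and Lemma~\ref{exchange} give
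\[
S^3_{(p+1)^2}(J_1)=M(0,-1)\cong M(-1,0).
\]
The last manifold is an integral surgery on $\overline K(p+1;2,1)$. Thus $(p+1;2,1)$ is good.
\end{proof}

\begin{proof}[Proof of (c)]
Here $2\le s\le p-2$. By (F3), it is enough to find a negative coefficient in \eqref{series} in a degree below $3q$. Let $N(a)$ be the coefficient of $t^a$ in $1/((1-t^p)(1-t^q))$. It counts the solutions of $a=ip+jq$ with $i,j\ge0$.

\medskip
\noindent\textbf{Claim.} If $h\ge0$, $d\ge1$ and $h+d<p$, then $hu+d<(h+1)q$ and $N(hu+d)=0$.
\medskip

The inequality holds because $u\le q+1$ and $p<q$. So a solution of $hu+d=ip+jq$ has $0\le j\le h$. Modulo $p$, the number $hu+d-jq$ equals $d+h-j$ if $\epsilon=1$, and $d+j$ if $\epsilon=-1$. Both lie strictly between $0$ and $p$, so there is no solution. This proves the claim.

\medskip
Case 1: $r\ge2$. Through degree $u+s$, the numerator in \eqref{series} is $1-t^u+t^{u+s-1}-t^{u+s}$. Since $s+1<p$, the claim shows that the coefficient of $t^{u+s}$ in $\Delta_K(t)/(1-t)$ is
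\[
N(u+s)-N(s)+N(1)-N(0)=-1.
\]

Case 2: $r=1$, so that $3\le s\le p-3$. Through degree $2u+s$, the numerator is $1-t^u+t^{u+s-1}-t^{2u+s}$. Since $s+2<p$, the claim shows that the coefficient of $t^{2u+s}$ is
\[
N(2u+s)-N(u+s)+N(u+1)-N(0)=-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $q>p$, then $n=p$ and Theorem~\ref{parts} gives the result. Otherwise $q=n=p-1$. The case $s=n$ is then covered by (a). For $s<n$, Lemma~\ref{swap} identifies the knot with $K(n,n+1;s,r)$, which has just been treated.
\end{proof}

\section{Directions for future research}\label{sec:future}

Lemma~\ref{twist} applies to every braid whose closure is a knot, and \eqref{burau} holds for every positive $q$ coprime to $p$ if $S$ is taken to be the shift by $q$. For such $q$, Gillespie \cite{Gillespie} found L-space surgeries in $S^1\times S^2$ whenever $s\equiv\pm q\pmod p$. For $q\equiv\pm1\pmod p$, the proof above shows that (F3) is the only obstruction. This suggests the following.

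\medskip
\noindent\textbf{Question.} Let $q>0$ be coprime to $p$, and let $K=K(p,q;s,r)$ with $r\ge1$ and $0<s<p$. If every coefficient of $\Delta_K(t)/(1-t)$ is $0$ or $1$, must $K$ be an L-space knot?

\end{document}
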